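# Free algebras are Kan extensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Free algebras along a morphism of theories can be computed as ordinary left Kan extensions when the morphism is *exact*. This paper proves the converse: if free algebras exist in every presentable target, however they are constructed, then the morphism is exact and they are Kan extensions.

In the first section we introduce reduced products of lax morphisms, for algebras over an arbitrary 2-monad, and use them to build an algebra of 'convergent sequences'. The main theorem, in the second section, shows that a free construction commutes with base change as soon as it also exists in this algebra.

In the third section we deduce the converse above for monoidal, braided and symmetric monoidal enriched categories, and its analogue for every 2-monad that has Day convolution. We also show that, over any field, a PROP has free algebras in vector spaces precisely if its algebras are those of an operad. The fourth section gives applications to commutative rings, toposes, cofree algebras, Hopf monoids and ∞-categories.

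## Introduction

This paper concerns a criterion of Getzler [Get09] for the existence of free algebras, and the question of how much that criterion misses.

A small symmetric monoidal category $A$, such as a PROP, can be regarded as an algebraic theory. Its algebras in a symmetric monoidal category $M$ are the strong symmetric monoidal functors $A\to M$, which form a category $[A,M]_{\rm ps}$. A strong symmetric monoidal functor $j\colon A\to B$ induces a forgetful functor
$$j^*\colon [B,M]_{\rm ps}\to[A,M]_{\rm ps},$$
and free algebras are the values of a left adjoint to $j^*$. The obvious candidate for the free algebra on $d\colon A\to M$ is the ordinary left Kan extension
$$(\operatorname{lan}_jd)(z)=\int^{x\in A}B(jx,z)\otimes dx, \tag{1}$$
but in general this is only lax monoidal. Following Weber [Web16], we call $j$ *exact* if the canonical maps
$$\int^{y_1,\dots,y_n\in A}A(x,y_1\otimes\dots\otimes y_n)\otimes\bigotimes_{i=1}^nB(jy_i,z_i)\longrightarrow B(jx,z_1\otimes\dots\otimes z_n) \tag{2}$$
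are invertible for all $n\ge0$. For unenriched categories, the tensor products of hom-objects here are cartesian products.

**Proposition (Getzler).** *Let $M$ be cocomplete, with a tensor product that is cocontinuous in each variable. If $j$ is exact then $j^*$ has a left adjoint, given by (1).*

Melliès and Tabareau [MT08] found the same criterion. Koudenburg [Kou13, Kou15] extended it to algebras over monads on double categories, and Weber [Web16] to algebras over 2-monads. All these results are about the formula (1), and none of them restricts left adjoints obtained in another way.

One might expect many such adjoints, since adjoints are commonly produced by transfinite iteration or by an adjoint functor theorem. For right adjoints this does happen: cofree coalgebras exist very generally, although they are not right Kan extensions. So the following question remains.

> For which $j$ do free algebras exist, and what are they when $j$ is not exact?

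Call $M$ *presentably symmetric monoidal* if it is locally presentable and its tensor product is cocontinuous in each variable. Our answer is the following.

**Theorem 3.3.** *The functor $j^*$ has a left adjoint for every presentably symmetric monoidal $M$ if and only if $j$ is exact. The same holds for monoidal and for braided monoidal categories, and for categories enriched in any locally presentable closed symmetric monoidal category.*

In the symmetric case this holds one algebra at a time. If a single algebra $d$ generates a free algebra after every base change, then that free algebra is $\operatorname{lan}_jd$ (Theorem 3.6).

### Example: Hopf monoids

In [Kou13] free bicommutative Hopf monoids are obtained by checking (2) with integer matrices. It is also observed there that the absence of free Hopf algebras on vector spaces goes together with a failure of (2). By Theorem 3.3, every failure of (2) is witnessed by a missing free algebra in some $M$.

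The theorem also lets us prove exactness without knowing the hom-sets of $A$ and $B$. In Section 4 we show in this way that the morphisms of PROPs
$$\mathsf{Comon}\to\mathsf{Bimon}\to\mathsf{Hopf}$$
are exact, with no commutativity assumed. Thus Takeuchi's free Hopf algebra on a coalgebra [Tak71] is an instance of (1).

### Other settings

The question above makes sense for any 2-monad $T$, with $T$-algebras in place of symmetric monoidal categories, and our main theorem is proved in that generality. It says that, for left adjoints, compatibility with base change follows from existence. For instance:

- a free construction for PROPs that exists over all commutative rings commutes with extension of scalars;
- a free construction for geometric theories that exists in all Grothendieck toposes commutes with inverse image functors.

We also consider the single target of vector spaces over a field, where no base change is available. By a different method we prove that a PROP has free algebras there exactly when its category of algebras is that of an operad (Theorem 3.7).

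### The idea

Let $f\colon R\to S$ be a base change, with right adjoint $g$, and let $l$ be a free algebra in $R$. To show that $fl$ is free we must compare it with an arbitrary algebra $e$ in $S$. Equivalently, we must compare $l$ with $ge$. But $ge$ is only a lax morphism, so the universal property of $l$ does not apply to it.

We therefore construct a third target $N_f$. It can be pictured as the sheaves on a convergent sequence, with values in $S$ at the isolated points and in $R$ at the limit. A free algebra in $N_f$ is free at each isolated point. Its behaviour at the limit then gives a unique map from $l$ to a reduced power of $ge$, and uniqueness forces this map to be eventually constant. The result is as follows.

**Theorem 2.1.** *Let $f\colon R\to S$ be a pseudomorphism of $T$-algebras whose underlying morphism has a right adjoint, and suppose that $R$ admits reduced products. There is a pseudomorphism $u\colon R\to N_f$ with the following property. If both $d\colon A\to R$ and $ud$ have free extensions along $j\colon A\to B$, then $f$ preserves the free extension of $d$.*

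## 1 Reduced products

In this section we construct $N_f$. The first subsection recalls known facts. The other two adapt the reduced products of model theory, and Artin gluing [Wra74], to algebras over a 2-monad.

### 1.1 Algebras and their morphisms

Throughout, $\mathcal C$ is a 2-category with small products and comma objects, and $T$ is a 2-monad on $\mathcal C$. Juxtaposition denotes composition and whiskering, while a dot denotes vertical composition.

An *algebra* $R=(R,r)$ is a strict $T$-algebra. This includes weak structures: monoidal, braided and symmetric monoidal categories, categories with chosen finite limits and pseudo double categories are all strict algebras for suitable 2-monads.

A *lax morphism* $h\colon(X,x)\to(R,r)$ comes with a cell $\bar h\colon r\,Th\Rightarrow hx$ satisfying the usual unit and associativity axioms. It is a *pseudomorphism* if $\bar h$ is invertible, and *strict* if $\bar h$ is an identity. A *$T$-cell* $\varphi\colon h\Rightarrow k$ is a cell with $\bar k\cdot r\,T\varphi=\varphi x\cdot\bar h$. We write $\operatorname{Lax}(X,R)$ for the resulting category, and $[X,R]_{\rm ps}$ for its full subcategory of pseudomorphisms.

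Fix pseudomorphisms $j\colon A\to B$ and $d\colon A\to R$. A lax morphism *under $d$* is a lax morphism $h\colon B\to R$ equipped with a $T$-cell $\gamma\colon d\Rightarrow hj$. A $T$-cell $a\colon h\Rightarrow h'$ is *under $d$* if $aj\cdot\gamma=\gamma'$. A *free extension* of $d$ along $j$ is an initial object among the pseudomorphisms under $d$. Thus $j^*\colon[B,R]_{\rm ps}\to[A,R]_{\rm ps}$ has a left adjoint precisely if every $d$ has a free extension.

**Proposition 1.1 (Kelly [Kel74]).** *If a pseudomorphism $f$ has a right adjoint $g$ in $\mathcal C$, then $g$ has a unique lax structure for which the unit and counit are $T$-cells.*

The next proposition is a variant of [Lac05, Proposition 4.6]; see also [Kou13, Section 4.1].

**Proposition 1.2 (Lack).** *Let $G\colon(Y,y)\to(R,r)$ be a lax morphism. Let $N$ be the comma object with projections $p\colon N\to R$ and $q\colon N\to Y$, and universal cell $\xi\colon p\Rightarrow Gq$. Then $N$ has an algebra structure for which $p$ and $q$ are strict.*

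*For any algebra $X$, the objects of $[X,N]_{\rm ps}$ are the triples $(h,k,\zeta)$ of pseudomorphisms $h\colon X\to R$ and $k\colon X\to Y$ and a $T$-cell $\zeta\colon h\Rightarrow Gk$. Its morphisms are the pairs of $T$-cells that commute with the cells $\zeta$.*

*Proof.* Define $n\colon TN\to N$ by $pn=r\,Tp$, $qn=y\,Tq$ and $\xi n=\bar G\,Tq\cdot r\,T\xi$. The algebra axioms hold after composing with $p$ and $q$, because $R$ and $Y$ are algebras. They hold after whiskering with $\xi$ by the axioms for $\bar G$.

Let $(h,k,\zeta)\colon X\to N$ be a morphism of $\mathcal C$. An invertible structure cell for it is a pair of invertible cells $\bar h$ and $\bar k$ such that
$$\zeta x\cdot\bar h=G\bar k\cdot\bar G\,Tk\cdot r\,T\zeta.$$
This equation says that $\zeta$ is a $T$-cell. All remaining axioms are equations between cells into $N$, so they hold if and only if they hold after composing with $p$ and $q$. ∎

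### 1.2 Reduced products of lax morphisms

**Definition 1.3.** Let $\kappa$ be a regular cardinal. An algebra $R$ *admits $\kappa$-reduced products* if the following hold for every object $X$ of $\mathcal C$.

(a) The category $\mathcal C(X,R)$ has small limits and $\kappa$-filtered colimits, and these are preserved by precomposition with any $X'\to X$.

(b) There is a jointly conservative family of functors $\mathcal C(X,R)\to\mathsf{Set}$ that preserve these limits and colimits.

(c) The functor $\mathcal C(X,R)\to\mathcal C(TX,R)$ given by $h\mapsto r\,Th$ preserves $\kappa$-filtered colimits.

**Example 1.4.** Let $\mathcal V$ be a locally presentable closed symmetric monoidal category, and let $\mathcal C$ be the 2-category of large $\mathcal V$-categories. We call a $\mathcal V$-category $R$ *presentable* if it is cocomplete and its underlying category $R_0$ is locally presentable. Such an $R$ is complete. Every cocontinuous $\mathcal V$-functor between presentable $\mathcal V$-categories has a right adjoint, whose underlying functor is accessible.

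If $R_0$ is locally $\kappa$-presentable then (a) holds, with pointwise limits and colimits. For (b) we take the functors $h\mapsto R_0(c,hx)$, with $x\in X$ and $c$ a $\kappa$-presentable object. We call an algebra *presentable* if its $\mathcal V$-category is presentable and (c) holds for some $\kappa$. It then admits $\kappa$-reduced products for all sufficiently large $\kappa$.

Presentably monoidal, braided or symmetric monoidal $\mathcal V$-categories are presentable algebras, because each value of $r\,Th$ is an iterated tensor product of values of $h$. Likewise Grothendieck toposes are presentable algebras for the 2-monad of finite limits.

**Example 1.5.** Let $\mathcal C$ consist of diagrams of categories $R_1\rightrightarrows R_0$, and let $T$ be the 2-monad for pseudo double categories. Let $R$ be an equipment with $R_0$ and $R_1$ locally $\kappa$-presentable. Suppose that source and target preserve limits, and that source, target, units and horizontal composition preserve $\kappa$-filtered colimits. Then $R$ admits $\kappa$-reduced products. Indeed $R_1\to R_0\times R_0$ is an isofibration, so the limits and colimits of (a) can again be formed pointwise.

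**Lemma 1.6.** *If $R$ admits $\kappa$-reduced products then, for every algebra $X$, the forgetful functor $\operatorname{Lax}(X,R)\to\mathcal C(X,R)$ creates small limits and $\kappa$-filtered colimits.*

*Proof.* Let $h=\lim h_i$, with projections $\pi_i$. Then $hx=\lim h_ix$, and we let $\bar h$ have components $\bar h_i\cdot r\,T\pi_i$. All axioms can be checked after projecting.

Let $h=\operatorname{colim}h_i$ be $\kappa$-filtered. Then $r\,Th=\operatorname{colim}r\,Th_i$ by (c), so the cells $\bar h_i$ induce $\bar h$. By (a) this colimit survives precomposition with the unit and multiplication of $T$, so all axioms can be checked on the injections. ∎

The *reduced product* of a family of lax morphisms $h_\alpha\colon X\to R$, indexed by the ordinals $\alpha<\kappa$, is
$$\rho(h_\alpha)=\operatorname*{colim}_{\beta<\kappa}\ \prod_{\beta\le\alpha<\kappa}h_\alpha,$$
computed in $\operatorname{Lax}(X,R)$. It is functorial in the family, it commutes with precomposition by lax morphisms, and it depends only on a tail of the family.

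For the constant family at $h$ we write $\rho(h)$, and we denote the diagonal by $\delta\colon h\Rightarrow\rho(h)$. Call a function $t\colon\kappa\to\kappa$ a *shift* if $t(\alpha)\ge\alpha$ for all $\alpha$. Reindexing the products along a shift gives a $T$-cell $t^*\colon\rho(h)\Rightarrow\rho(h)$ with $t^*\cdot\delta=\delta$.

**Lemma 1.7.** *In $\operatorname{Lax}(X,R)$ the diagonal $\delta$ is the joint equaliser of the cells $t^*$, where $t$ ranges over all shifts. In particular $\delta$ is monic.*

*Proof.* By Lemma 1.6 and condition (b) it suffices to prove the same statement for a set $H$. Here $\rho(H)$ consists of the sequences $(x_\alpha)_{\alpha<\kappa}$ in $H$, modulo eventual equality, and $\delta$ is injective. Suppose that $(x_\alpha)$ is not eventually constant. For each $\alpha$ choose $t(\alpha)>\alpha$ with $x_{t(\alpha)}\ne x_\alpha$. Then $t^*$ and the identity differ on the class of $(x_\alpha)$. ∎

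### 1.3 Convergent sequences

**Definition 1.8.** Let $R$ admit $\kappa$-reduced products, and let $f\colon R\to S$ be a pseudomorphism with a right adjoint $g$ in $\mathcal C$. The algebra $N_f$ is obtained by applying Proposition 1.2 to the lax morphism
$$G=\rho(g\,\mathrm{pr}_\alpha)\colon S^\kappa\to R.$$
The pseudomorphism $u\colon R\to N_f$ consists of $\mathrm{id}_R$, the constant family at $f$, and the composite $\mathrm{id}_R\Rightarrow gf\Rightarrow\rho(gf)$ of the unit and the diagonal.

Thus a pseudomorphism $X\to N_f$ is a triple $(z_\infty,(z_\alpha),\zeta)$. Its *components* are pseudomorphisms $z_\infty\colon X\to R$ and $z_\alpha\colon X\to S$, and $\zeta\colon z_\infty\Rightarrow\rho(gz_\alpha)$ is a $T$-cell.

**Proposition 1.9.** *In the setting of Example 1.4, let $f$ be a cocontinuous pseudomorphism of presentable algebras. Then $N_f$ is presentable, and its projections to $R$ and $S$ are cocontinuous and jointly conservative. Hence a $\mathcal V$-functor into $N_f$ is cocontinuous if and only if its components are. In particular $u$ is cocontinuous.*

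*Proof.* The objects of $N_f$ are triples $(x,s,\xi\colon x\to Gs)$, and its hom-objects are the pullbacks
$$R(x,x')\times_{R(x,Gs')}S^\kappa(s,s').$$
It follows that the colimit of a diagram $(x_i,s_i,\xi_i)$, weighted by $W$, consists of $W\star x_i$ and $W\star s_i$ together with the composite $W\star x_i\to W\star Gs_i\to G(W\star s_i)$. So $N_f$ is cocomplete and its projections are cocontinuous. They are clearly jointly conservative.

The functor underlying $G$ is a small colimit of small products of accessible functors, hence accessible. Therefore the category underlying $N_f$ is accessible [AR94, Theorem 2.43], and so locally presentable. Finally, condition (c) can be checked after projecting. ∎

**Definition 1.10.** A class $\mathcal M$ of presentable algebras is *closed under gluing* if, for every cocontinuous pseudomorphism $f$ between its members, it contains $N_f$ for some choice of $\kappa$.

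**Example 1.11.** The presentably monoidal, braided and symmetric monoidal $\mathcal V$-categories form three classes that are closed under gluing, because cocontinuity of the tensor product can be checked after projecting. Grothendieck toposes form another, because the same is true of Giraud's axioms.

**Example 1.12.** Let $\varphi\colon K\to L$ be a homomorphism of commutative rings, let $f=L\otimes_K-$, and take $\kappa=\omega$. Then $N_f$ is equivalent to the symmetric monoidal category of modules over the ring
$$K'=\{(a,(b_n))\in K\times L^{\mathbb N} : b_n=\varphi(a)\text{ for almost all }n\}.$$

To see this, let $e_n\in K'$ be the idempotent supported at $n$. To a $K'$-module $X$ we assign the $L$-modules $s_n=e_nX$, the $K$-module $x=X/\bigoplus s_n$, and the map
$$\xi\colon x\to\textstyle\prod s_n\big/\bigoplus s_n=\rho(s_n)$$
induced by $v\mapsto(e_nv)_n$. An inverse sends $(x,(s_n),\xi)$ to the pullback $x\times_{\rho(s_n)}\prod s_n$. The components are extensions of scalars, and $\xi$ is monoidal because $e_n(v\otimes w)=e_nv\otimes e_nw$. So the equivalence is symmetric monoidal.

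## 2 Base change

We now prove the main theorem, and derive from it a criterion for a pseudomorphism to have a right adjoint pseudomorphism.

**Theorem 2.1.** *Let $f\colon R\to S$ and $u\colon R\to N_f$ be as in Definition 1.8, and let $j\colon A\to B$ and $d\colon A\to R$ be pseudomorphisms. Suppose that $d$ has a free extension $(l,\eta)$ along $j$, and that $ud$ has a free extension along $j$. Then $(fl,f\eta)$ is a free extension of $fd$.*

*Proof.* If $e$ is a pseudomorphism under $fd$ then $ge$ lies under $d$, by transposition. If lax morphisms $(h_\alpha,\gamma_\alpha)$ lie under $d$ then so does $\rho(h_\alpha)$, by means of $\rho(\gamma_\alpha)\cdot\delta$. In these terms Proposition 1.2 says that a pseudomorphism under $ud$ consists of

- a pseudomorphism $z_\infty$ under $d$,
- pseudomorphisms $z_\alpha$ under $fd$, for $\alpha<\kappa$,
- a $T$-cell $\zeta\colon z_\infty\Rightarrow\rho(gz_\alpha)$ under $d$.

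A morphism $z\Rightarrow z'$ under $ud$ consists of $T$-cells $\tau_\infty$ under $d$ and $\tau_\alpha$ under $fd$, such that
$$\zeta'\cdot\tau_\infty=\rho(g\tau_\alpha)\cdot\zeta. \tag{3}$$

Let $z=(z_\infty,(z_\alpha),\zeta)$ be the free extension of $ud$, and let $e$ be any pseudomorphism under $fd$. By Proposition 1.1, $T$-cells $fl\Rightarrow e$ under $fd$ correspond bijectively to $T$-cells $l\Rightarrow ge$ under $d$. We show in three steps that there is exactly one of the latter.

*Step 1. For each $\beta<\kappa$ there is exactly one $T$-cell $\varepsilon_\beta\colon z_\beta\Rightarrow e$ under $fd$.*

Reduced products depend only on tails. So we can replace $z_\beta$ by $e$, keeping $\zeta$ and all other components, to obtain a pseudomorphism $z'$ under $ud$. There is exactly one morphism $z\Rightarrow z'$ under $ud$, and its $\beta$-component is a $T$-cell $z_\beta\Rightarrow e$ under $fd$. Conversely any such $T$-cell, together with identities in all other components, satisfies (3). This gives uniqueness.

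*Step 2. There is exactly one $T$-cell $l\Rightarrow\rho(ge)$ under $d$.*

Let $s\colon l\Rightarrow z_\infty$ be the unique $T$-cell under $d$. Then
$$a_0=\rho(g\varepsilon_\alpha)\cdot\zeta\cdot s$$
is a $T$-cell $l\Rightarrow\rho(ge)$ under $d$. Let $a$ be any other. The triple formed by $l$, the constant family at $e$, and $a$ is a pseudomorphism under $ud$, so it receives a morphism $\tau$ from $z$. Step 1 gives $\tau_\alpha=\varepsilon_\alpha$, and the universal property of $l$ gives $\tau_\infty\cdot s=\mathrm{id}_l$. Hence, by (3),
$$a=a\cdot\tau_\infty\cdot s=\rho(g\varepsilon_\alpha)\cdot\zeta\cdot s=a_0.$$

*Step 3. There is exactly one $T$-cell $l\Rightarrow ge$ under $d$.*

The diagonal $\delta\colon ge\Rightarrow\rho(ge)$ lies under $d$. So does each $t^*$, because $t^*\cdot\delta=\delta$. Step 2 therefore gives $t^*\cdot a_0=a_0$ for every shift $t$. By Lemma 1.7 we have $a_0=\delta\cdot b$ for a unique $T$-cell $b\colon l\Rightarrow ge$.

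The cell $\delta j$ is the diagonal of $gej$, so it is monic, and it follows that $b$ lies under $d$. If $b'$ also lies under $d$ then $\delta\cdot b'=a_0$ by Step 2, so that $b'=b$. ∎

**Remark 2.2.** Suppose that $A$, $B$, $R$ and $S$ are presentable, and that $j$, $d$ and $f$ are cocontinuous. Then Theorem 2.1 also holds when free extensions are taken among cocontinuous pseudomorphisms. Indeed, by Proposition 1.9, every pseudomorphism formed in the proof is then cocontinuous.

**Corollary 2.3.** *Let $\mathcal M$ be closed under gluing and let $j\colon A\to B$ be a pseudomorphism. If $j^*\colon[B,M]_{\rm ps}\to[A,M]_{\rm ps}$ has a left adjoint for every $M\in\mathcal M$, then these left adjoints commute with all cocontinuous pseudomorphisms between members of $\mathcal M$.* ∎

The corresponding statement for right adjoints is false. For example, every presentably symmetric monoidal category has a terminal object, but the free vector space functor does not preserve it.

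Write $[R,M]_{\rm cc}$ for the category of cocontinuous pseudomorphisms $R\to M$.

**Corollary 2.4.** *Let $\mathcal M$ be closed under gluing, and let $f\colon R\to S$ be a cocontinuous pseudomorphism in $\mathcal M$, with right adjoint $g$. The following are equivalent.*

*(a) The functor $f^*\colon[S,M]_{\rm cc}\to[R,M]_{\rm cc}$ has a left adjoint for every $M\in\mathcal M$.*

*(b) The lax morphism $g$ is a cocontinuous pseudomorphism.*

*In that case the left adjoint is precomposition with $g$.*

*Proof.* If (b) holds then the adjunction $f\dashv g$ induces $g^*\dashv f^*$.

Assume (a), and let $(l,\eta)$ be the free extension of $\mathrm{id}_R$ along $f$ among cocontinuous pseudomorphisms. By Theorem 2.1 and Remark 2.2, $(fl,f\eta)$ is the free extension of $f$. We finish with the formal criterion for adjoints [ML98, Theorem X.7.2]. There is a $T$-cell $\varepsilon\colon fl\Rightarrow\mathrm{id}_S$ with $\varepsilon f\cdot f\eta=\mathrm{id}$. Moreover
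$$(l\varepsilon\cdot\eta l)f\cdot\eta=l\varepsilon f\cdot lf\eta\cdot\eta=\eta,$$
so $l\varepsilon\cdot\eta l=\mathrm{id}$ by the universal property of $l$. Thus $f\dashv l$, with $T$-cells as unit and counit. Therefore $g\cong l$ as lax morphisms. ∎

## 3 Free algebras

Here we prove the converses to Getzler's proposition. The first treats all algebras of a theory at once, and the second treats a single algebra. The third, which is independent of Section 2, treats algebras in vector spaces.

### 3.1 Exact morphisms

We work in the setting of Example 1.4. For a small $\mathcal V$-category $A$ we write $\widehat A=[A^{\rm op},\mathcal V]$, and $y\colon A\to\widehat A$ for the Yoneda embedding.

**Definition 3.1.** Let $\mathcal M$ be a class of presentable algebras. A small algebra $A$ *has Day convolution* in $\mathcal M$ if $\widehat A$ can be made into a member of $\mathcal M$, and $y$ into a pseudomorphism, such that $y^*\colon[\widehat A,M]_{\rm cc}\to[A,M]_{\rm ps}$ is an equivalence for all $M\in\mathcal M$.

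Suppose that $A$ and $B$ have Day convolution and that $j\colon A\to B$ is a pseudomorphism. Then $yj$ extends to a cocontinuous pseudomorphism $\widehat\jmath\colon\widehat A\to\widehat B$. Its right adjoint $g$ is restriction of presheaves along $j$, which is always cocontinuous.

**Theorem 3.2.** *Let $\mathcal M$ be closed under gluing, and let $j\colon A\to B$ be a pseudomorphism of small algebras that have Day convolution in $\mathcal M$. The following are equivalent.*

*(a) The functor $j^*\colon[B,M]_{\rm ps}\to[A,M]_{\rm ps}$ has a left adjoint for every $M\in\mathcal M$.*

*(b) The lax morphism $g\colon\widehat B\to\widehat A$ is a pseudomorphism.*

*(c) For every $M\in\mathcal M$ and $d\in[A,M]_{\rm ps}$, the ordinary Kan extension $\operatorname{lan}_jd$, with its unit, lifts to a free extension of $d$.*

*Proof.* The equivalences $y^*$ identify $j^*$ with $\widehat\jmath^{\,*}$. So (a) and (b) are equivalent by Corollary 2.4. Clearly (c) implies (a).

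Assume (b), and let $\widehat d\colon\widehat A\to M$ be the cocontinuous extension of $d$. By Corollary 2.4 the free extension of $d$ is $\widehat dgy$. Its value at $z$ is $\widehat d(B(j-,z))$, which is (1). Its unit is the image under $\widehat d$ of the maps $A(-,x)\to B(j-,jx)$, which is the unit of $\operatorname{lan}_jd$. ∎

**Theorem 3.3.** *Let 'monoidal' mean one of monoidal, braided monoidal or symmetric monoidal. Let $j\colon A\to B$ be a strong monoidal $\mathcal V$-functor between small monoidal $\mathcal V$-categories. Then $j^*\colon[B,M]_{\rm ps}\to[A,M]_{\rm ps}$ has a left adjoint for every presentably monoidal $\mathcal V$-category $M$ if and only if $j$ is exact. In that case the left adjoint is given by (1).*

*Proof.* The presentably monoidal $\mathcal V$-categories are closed under gluing. Every small monoidal $\mathcal V$-category has Day convolution in this class, by Im and Kelly [IK86]; the braided case is proved like the symmetric one. So Theorem 3.2 applies.

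It remains to see that $g$ is strong monoidal precisely if $j$ is exact, which was observed in [Kou13, Section 4.3]. The structure map
$$gyz_1\otimes\dots\otimes gyz_n\to gy(z_1\otimes\dots\otimes z_n),$$
evaluated at $x$, is (2). Now $g$ is cocontinuous, Day convolution is cocontinuous in each variable, and every presheaf is a colimit of representables. Hence all structure maps of $g$ are invertible as soon as these are. ∎

A coloured $\mathcal V$-operad $O$ generates a coloured PROP $\langle O\rangle$ with the same algebras. Its hom-objects are
$$\langle O\rangle(x_1,\dots,x_m;z_1,\dots,z_n)=\coprod_{\varphi\colon[m]\to[n]}\ \bigotimes_{i=1}^nO\bigl((x_a)_{\varphi(a)=i};z_i\bigr), \tag{4}$$
where $[m]=\{1,\dots,m\}$.

**Corollary 3.4.** *Let $P$ be a $\mathcal V$-enriched PROP with set of colours $C$. The forgetful functor $[P,M]_{\rm ps}\to M_0^C$ has a left adjoint for every presentably symmetric monoidal $\mathcal V$-category $M$ if and only if $P$ is generated by a $C$-coloured operad.*

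*Proof.* Operads have free algebras. Conversely, apply Theorem 3.3 to $j\colon A\to P$, where $A$ is the free symmetric monoidal $\mathcal V$-category on $C$. Let $O$ be the operad of operations in $P$ with one output. When the $z_i$ are colours, the source of (2) is (4), and (2) is the canonical map $\langle O\rangle\to P$. ∎

### 3.2 Extending a single algebra

In this subsection all monoidal categories and functors are symmetric and $\mathcal V$-enriched. A *base change* is a cocontinuous strong monoidal functor between presentably monoidal categories.

We first show that every lax monoidal functor is the direct image of a strong one. The monad used for this is a variant of the one that Pastro and Street use for Tambara modules [PS08].

**Lemma 3.5.** *Let $h\colon B\to R$ be lax monoidal, with $B$ small and $R$ presentably monoidal. There exist a base change $f\colon R\to S$, with right adjoint $g$, and a strong monoidal functor $e\colon B\to S$, such that $ge\cong h$ as lax monoidal functors.*

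*Proof.* Equip $Q=[B^{\rm op},R]$ with Day convolution. A map $X_1\otimes\dots\otimes X_n\to Y$ in $Q$ is then a natural family
$$m\colon X_1b_1\otimes\dots\otimes X_nb_n\to Y(b_1\otimes\dots\otimes b_n).$$
The functor $R\to Q$ given by $r\mapsto B(-,1)\otimes r$ is a base change, whose right adjoint is evaluation at $1$. The functor $B\to Q$ given by $b\mapsto B(-,b)\otimes1_R$ is strong monoidal.

Define a cocontinuous monad $\Theta$ on $Q$ by
$$(\Theta X)(b)=\int^{c\in B}hc\otimes X(c\otimes b).$$
Its unit is induced by $1_R\to h1$. Its multiplication is induced by the maps
$$hc\otimes hc'\otimes X(c'\otimes c\otimes b)\to h(c'\otimes c)\otimes X(c'\otimes c\otimes b).$$

For a family $m$ as above, the lax structure of $h$ and the symmetries give maps
$$\bigotimes_i\bigl(hc_i\otimes X_i(c_i\otimes b_i)\bigr)\to h\Bigl(\bigotimes_ic_i\Bigr)\otimes Y\Bigl(\bigotimes_ic_i\otimes\bigotimes_ib_i\Bigr),$$
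and hence a map $\Theta X_1\otimes\dots\otimes\Theta X_n\to\Theta Y$. This assignment respects composition and permutation of such families, and it commutes with the unit and multiplication of $\Theta$. Indeed, in each of these equations both sides multiply the same factors $hc$, up to order, bracketing and units, so they agree by the axioms for $h$. Thus $\Theta$ is a symmetric monoidal monad.

Let $S$ be the $\mathcal V$-category of $\Theta$-algebras. It is presentable, with colimits formed in $Q$. We use the standard tensor product of algebras over a symmetric monoidal monad [Sea13; Bra14, Chapter 6], which exists whenever reflexive coequalisers exist and are preserved by the monad and by $\otimes$. It is the coequaliser of
$$\Theta(\Theta X\otimes\Theta Y)\rightrightarrows\Theta(X\otimes Y).$$
It makes the free functor $Q\to S$ strong symmetric monoidal, and the resulting monoidal adjunction induces the monoidal monad $\Theta$. The formula shows that this tensor product is a $\mathcal V$-functor, cocontinuous in each variable.

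Let $f$ and $e$ be the composites $R\to Q\to S$ and $B\to Q\to S$. Then
$$ge(b)=\int^chc\otimes B(c,b)\cong hb.$$
By the definition of the monoidal structure of $\Theta$, this isomorphism carries the lax structure of $ge$ to that of $h$. ∎

Let $j\colon A\to B$ be strong monoidal, with $A$ and $B$ small, and let $d\colon A\to R$ be strong monoidal, with $R$ presentably monoidal. Recall that $\operatorname{lan}_jd$ has a canonical lax monoidal structure, with which it is initial among the *lax* monoidal functors under $d$ [Kou15, Theorem 1.1(b)]. Being defined by colimits and tensor products, this structure is preserved by base change.

**Theorem 3.6.** *The following are equivalent.*

*(a) For every base change $f\colon R\to S$, the composite $fd$ has a free extension along $j$.*

*(b) The lax monoidal functor $\operatorname{lan}_jd$ is strong.*

*In that case $f\operatorname{lan}_jd$ is the free extension of $fd$, for every base change $f$.*

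*Proof.* If (b) holds then $f\operatorname{lan}_jd\cong\operatorname{lan}_j(fd)$ is strong, and it is initial among the lax monoidal functors under $fd$. So it is the free extension.

Assume (a). Let $l$ be the free extension of $d$ and put $h=\operatorname{lan}_jd$. Choose $f$ and $e$ as in Lemma 3.5. The unit $d\Rightarrow hj\cong gej$ places $e$ under $fd$. Since $u\colon R\to N_f$ is a base change, Theorem 2.1 shows that $fl$ is the free extension of $fd$. Transposing $fl\Rightarrow e$ gives a monoidal transformation $b\colon l\Rightarrow h$ under $d$.

There is also a monoidal transformation $c\colon h\Rightarrow l$ under $d$. We have $c\cdot b=\mathrm{id}$ by the universal property of $l$, and $b\cdot c=\mathrm{id}$ by that of $h$. So $h\cong l$ is strong. ∎

### 3.3 Algebras in vector spaces

Theorem 3.3 fails when $M$ is fixed. For example, let $k$ be a field and let $P$ be the $k$-linear PROP generated by a unary operation $v$ with $v\otimes v=0$. Here $v\ne0$, as one sees from modules over the dual numbers, so $P$ is not of the form (4). Yet $v$ vanishes in every $P$-algebra in vector spaces, so free algebras exist there.

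The right conclusion for a fixed field therefore concerns the category of algebras.

**Theorem 3.7.** *Let $k$ be any field and $P$ a $k$-linear PROP with one colour. The forgetful functor $U\colon\operatorname{Alg}(P)\to\mathsf{Vect}_k$ has a left adjoint if and only if there is a $k$-linear operad $O$ with $\operatorname{Alg}(P)\cong\operatorname{Alg}(O)$ over $\mathsf{Vect}_k$.*

For any functor $U\colon\mathcal A\to\mathsf{Vect}_k$, let $E_U(m,n)$ be the space of natural transformations $U^{\otimes m}\Rightarrow U^{\otimes n}$. These spaces form a PROP $E_U$, and the spaces $O_U(m)=E_U(m,1)$ form an operad. The proof of the following lemma is postponed to the appendix.

**Lemma 3.8.** *If $U$ has a left adjoint then the canonical map $\langle O_U\rangle\to E_U$ is an isomorphism.*

For a tensor $t\in W_1\otimes\dots\otimes W_n$, let $\operatorname{supp}_it\subseteq W_i$ be the span of its contractions with linear functionals on the other factors. Then $t$ lies in $\bigotimes_i\operatorname{supp}_it$. Moreover, for injective linear maps $\lambda_i$,
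$$\operatorname{supp}_i\bigl((\lambda_1\otimes\dots\otimes\lambda_n)t\bigr)=\lambda_i(\operatorname{supp}_it). \tag{5}$$

*Proof of Theorem 3.7.* Operads have free algebras. Conversely, suppose that $U$ has a left adjoint. By Lemma 3.8 each operation $p$ of $P$ acts on $P$-algebras as a unique element $\sum_\varphi t_{p,\varphi}$ of $\langle O_U\rangle$, decomposed as in (4). Let $O\subseteq O_U$ be the suboperad generated by the supports of all the tensors $t_{p,\varphi}$.

The map $P\to E_U$ factors through $\langle O\rangle$. We thus obtain functors
$$\Phi\colon\operatorname{Alg}(P)\to\operatorname{Alg}(O)\qquad\text{and}\qquad\Psi\colon\operatorname{Alg}(O)\to\operatorname{Alg}(P)$$
over $\mathsf{Vect}_k$, with $\Psi\Phi=\mathrm{id}$. It remains to prove that $\Phi\Psi=\mathrm{id}$.

Let $U'$ be the forgetful functor of $\operatorname{Alg}(O)$. There are two operad maps $\lambda,\nu\colon O\to O_{U'}$. For an $O$-algebra $X$, the operation $\lambda(o)_X$ is the action of $o$ on $X$, while $\nu(o)_X$ is its action on $\Phi\Psi X$. We must show that $\lambda=\nu$.

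Restriction along $\Phi$ gives an operad map $\pi\colon O_{U'}\to O_U$. Both $\pi\lambda$ and $\pi\nu$ are the inclusion of $O$, because $\Psi\Phi=\mathrm{id}$. In particular $\lambda$ and $\nu$ are injective.

Let $p$ be an operation of $P$ with $n$ outputs. By the definition of $\Psi$, it acts on $\Psi X$ as $\sum_\varphi\lambda^{\otimes n}t_{p,\varphi}$. Since $\Psi X$ is a $P$-algebra, $p$ also acts on it as $\sum_\varphi\nu^{\otimes n}t_{p,\varphi}$. So these sums agree in $E_{U'}$, and Lemma 3.8 for $U'$ gives
$$\lambda^{\otimes n}t_{p,\varphi}=\nu^{\otimes n}t_{p,\varphi}$$
for every $\varphi$.

By (5), each $o\in\operatorname{supp}_it_{p,\varphi}$ therefore satisfies $\nu(o)=\lambda(o')$ for some $o'\in O$. Applying $\pi$ gives $o=o'$. Thus $\lambda$ and $\nu$ agree on generators of $O$, and so they are equal. ∎

## 4 Applications

We apply the preceding results to several kinds of target, and then compare them with earlier work.

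### 4.1 Commutative rings and toposes

**Proposition 4.1.** *Let $k$ be a commutative ring and $j\colon P\to Q$ a morphism of $k$-linear coloured PROPs. Suppose that, over every commutative $k$-algebra, the forgetful functor from $Q$-algebras to $P$-algebras has a left adjoint. Then these left adjoints commute with all extensions of scalars.*

*Proof.* Apply Theorem 2.1, with $\mathcal V$ the category of $k$-modules. By Example 1.12, $N_f$ is again equivalent to the category of modules over a commutative $k$-algebra. ∎

**Proposition 4.2.** *Let $p\colon\mathcal F\to\mathcal E$ be a geometric morphism between the classifying toposes of geometric theories $\mathbb T'$ and $\mathbb T$. Suppose that, in every Grothendieck topos, the induced functor from $\mathbb T'$-models to $\mathbb T$-models has a left adjoint. Then $p_*$ is cocontinuous, and the left adjoints commute with all inverse image functors.*

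*In particular, a geometric theory has an initial model in every Grothendieck topos if and only if its classifying topos is local.*

*Proof.* Models are inverse image functors out of the classifying topos, that is, cocontinuous pseudomorphisms for the 2-monad of finite limits. By Corollary 2.4, $p_*$ is cocontinuous and the left adjoints are given by precomposition with $p_*$. For the last assertion take $\mathcal E=\mathsf{Set}$, and recall that a topos is local when its global sections functor is cocontinuous. ∎

### 4.2 Cofree algebras and Hopf monoids

We return to the conventions of Section 3.2. The dual of Getzler's proposition is rarely applicable, because tensor products seldom preserve limits. Nevertheless the dual of his condition does govern cofree algebras.

**Theorem 4.3.** *Let $j\colon A\to B$ be a strong monoidal functor between small monoidal categories. Suppose that $[B,M]_{\rm ps}$ has finite coproducts for every presentably monoidal $M$. The following are equivalent.*

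*(a) The functor $j^*\colon[B,M]_{\rm ps}\to[A,M]_{\rm ps}$ has a right adjoint for every such $M$.*

*(b) The functor $j^*$ preserves finite coproducts for every such $M$.*

*(c) The functor $j^{\rm op}\colon A^{\rm op}\to B^{\rm op}$ is exact.*

*Proof.* The category $[B,M]_{\rm ps}$ is obtained from the locally presentable category of $\mathcal V$-functors $B\to M$ by iso-inserters and equifiers of accessible functors. It is therefore accessible [MP89, Theorem 5.1.6]. It has pointwise filtered colimits and reflexive coequalisers, which $j^*$ preserves. Having finite coproducts too, it is locally presentable. So (a) and (b) are equivalent by the adjoint functor theorem.

Given $d_1,\dots,d_m\in[A,M]_{\rm ps}$, with $m\ge0$, define $d_1\boxtimes\dots\boxtimes d_m\colon A^{\otimes m}\to M$ by $(x_i)\mapsto\bigotimes_id_ix_i$. This gives an equivalence $[A,M]_{\rm ps}^m\simeq[A^{\otimes m},M]_{\rm ps}$, under which the diagonal becomes restriction along $\otimes\colon A^{\otimes m}\to A$. So a coproduct of the $d_i$ is a free extension of $d_1\boxtimes\dots\boxtimes d_m$ along $\otimes$. Write $d_1*\dots*d_m$ for the ordinary Kan extension. The same applies to $B$, where Theorem 3.6 shows that finite coproducts are given by $*$.

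Now let $d_i\in[B,M]_{\rm ps}$, and consider the canonical monoidal transformation
$$c\colon(d_1j)*\dots*(d_mj)\Rightarrow(d_1*\dots*d_m)j.$$
Substitute $d_ijx_i\cong\int^{b_i}B(b_i,jx_i)\otimes d_ib_i$ in its source. This shows that $c_z$ is the map between weighted colimits of $d_1\boxtimes\dots\boxtimes d_m$ induced by the map of weights
$$\int^{x_1,\dots,x_m}A(x_1\otimes\dots\otimes x_m,z)\otimes\bigotimes_iB(b_i,jx_i)\to B(b_1\otimes\dots\otimes b_m,jz). \tag{6}$$
This is the map (2) for $j^{\rm op}$. If (c) holds then $c$ is invertible. Its source is then strong, and hence is the coproduct of the $d_ij$. This proves (b).

If (b) holds then the $d_ij$ have a coproduct after every base change. By Theorem 3.6 this coproduct is the source of $c$, so $c$ is invertible by (b). Take $M=\widehat{B^{\otimes m}}$, and choose the $d_i$ such that $d_1\boxtimes\dots\boxtimes d_m\cong y$. Then $c_z$ is (6) itself, which proves (c). ∎

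**Corollary 4.4.** *The morphisms of PROPs $\mathsf{Comon}\to\mathsf{Bimon}\to\mathsf{Hopf}$ are exact. Hence, in any cocomplete symmetric monoidal category whose tensor product is cocontinuous in each variable, every comonoid and every bimonoid generates a free Hopf monoid, given by (1).*

*Proof.* Let $M$ be presentably symmetric monoidal. Monoids in $M$ have finite coproducts, and the forgetful functor from bimonoids to monoids creates them.

Hopf monoids are closed under finite coproducts of bimonoids, by the following known argument [Tak71, Por15]. The initial bimonoid $1$ is Hopf. Let $H$ be the coproduct of Hopf monoids $H_1$ and $H_2$. Their antipodes induce a monoid map $\sigma\colon H\to H^{\rm op}$. In Sweedler notation, which here abbreviates a calculation with string diagrams,
$$\sigma((ab)_1)(ab)_2=\sigma(b_1)\sigma(a_1)a_2b_2\qquad\text{and}\qquad(ab)_1\sigma((ab)_2)=a_1b_1\sigma(b_2)\sigma(a_2).$$
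So if the antipode identities hold on $a\colon X\to H$ and on $b\colon Y\to H$, then they hold on the product $X\otimes Y\to H$. They therefore hold on all multiplication maps $H_{i_1}\otimes\dots\otimes H_{i_n}\to H$, and these maps are jointly epic.

Thus both morphisms $\mathsf{Mon}\to\mathsf{Bimon}\to\mathsf{Hopf}$ satisfy Theorem 4.3(b), so their opposites are exact. The axioms for bimonoids and for Hopf monoids are self-dual, so these opposites are $\mathsf{Comon}\to\mathsf{Bimon}\to\mathsf{Hopf}$. The second assertion follows from Getzler's proposition. ∎

### 4.3 Symmetric monoidal ∞-categories

**Theorem 4.5.** *Let $j\colon A\to B$ be a symmetric monoidal functor of small symmetric monoidal ∞-categories. The following are equivalent.*

*(a) Restriction $\operatorname{Fun}^\otimes(B,M)\to\operatorname{Fun}^\otimes(A,M)$ has a left adjoint for every presentably symmetric monoidal ∞-category $M$.*

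*(b) Restriction of presheaves of spaces along $j$ is strong monoidal for Day convolution.*

*In that case the left adjoint is left Kan extension.*

*Proof.* We use the following facts.

- Lax symmetric monoidal functors into a presentably symmetric monoidal ∞-category have pointwise limits and filtered colimits. They form a presentable ∞-category when their source is small [Lur17, Sections 3.2.2 and 3.2.3].
- The analogue of Proposition 1.1 holds [Lur17, Corollary 7.3.2.7].
- The analogues of Propositions 1.2 and 1.9 hold, the comma object being a lax equaliser [NS18, Proposition II.1.5 and Construction IV.2.1].
- Day convolution has the universal property of Definition 3.1 [Lur17, Section 4.8.1].

Assume (a). We first prove that a base change $f\colon R\to S$ preserves the free extension $l$ of any $d\colon A\to R$. Choose $\kappa$ such that $l$ and $d$ are $\kappa$-compact among lax symmetric monoidal functors, and form $N_f$. Let $z=(z_\infty,(z_\alpha),\zeta)$ be the free extension of $ud$, and let $e$ be a symmetric monoidal functor under $fd$.

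The $\beta$-th copy of $S$ splits off $N_f$ as a direct factor, so each $z_\beta$ is initial under $fd$. Let $\varepsilon_\beta\colon z_\beta\to e$ and $s\colon l\to z_\infty$ be the essentially unique maps, and put $\psi=\rho(g\varepsilon_\alpha)\cdot\zeta$.

Let $X$ be the space of maps $l\to\rho(ge)$ under $d$. Let $Z$ be the space of triples consisting of a point $a\in X$, a map $\tau\colon z_\infty\to l$ under $d$, and a homotopy $a\cdot\tau\simeq\psi$ under $d$. Since the $z_\alpha$ are initial, the fibre of the projection $Z\to X$ over $a$ is the space of maps $z\to(l,(e),a)$ under $ud$. This space is contractible, so the projection is an equivalence.

The endomorphisms of $l$ under $d$ form a contractible space. So there are homotopies $a\simeq a\cdot\tau\cdot s\simeq\psi\cdot s$, naturally in the point of $Z$. Hence the projection is also homotopic to the constant map at $\psi\cdot s$, and $X$ is contractible.

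Let $Y$ be the space of maps $l\to ge$ under $d$. By the choice of $\kappa$ we have $X\simeq\operatorname{colim}_\beta\prod_{\alpha\ge\beta}Y$. So $Y$ is nonempty. Homotopy sets commute with products and filtered colimits, so those of $Y$ inject into those of $X$. Thus $Y$ is contractible, which shows that $fl$ is initial under $fd$.

Given this base change property, the proofs of Corollary 2.4 and Theorem 3.2 apply in the homotopy 2-category of symmetric monoidal ∞-categories and lax symmetric monoidal functors. They give the equivalence of (a) and (b), as well as the last assertion. ∎

### 4.4 Comparison to earlier work

Exact morphisms are the 'patterns' of [Get09], the 'operadic' morphisms of [MT08], and the morphisms with 'right pseudo companions' of [Kou13]. Batanin, Kock and Weber [BKW18] identified exactness over a free symmetric monoidal category with the condition (4). What Corollary 3.4 adds is that this condition is forced by the existence of free algebras. Further sufficient conditions for such constructions are given by Fritz and Perrone [FP18] and by Forsman [For26].

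The closest earlier converse is Koudenburg's [Kou15, Theorem 1.1(c)]. It shows that a form of exactness is necessary for the ordinary Kan extension to lift. In our terms it passes from (c) to (b) in Theorem 3.2. The new implication starts from (a), which assumes nothing about the underlying functor of the free algebra.

The usual criterion for a morphism of a 2-category to have a right adjoint asks for left adjoints to restriction, together with a Beck–Chevalley condition; see for instance [Ram26, Section 1.1]. Corollary 2.4 shows that the second requirement is redundant in every class of presentable algebras that is closed under gluing.

Finally we note two limits of our results. Theorem 3.6 is proved only in the symmetric case. For the double categories treated in [Kou13] we obtain the base change theorem, by Example 1.5, but we do not prove an analogue of Theorem 3.3.

## Appendix: Proof of Lemma 3.8

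For a finite set $I$ and a functor $G\colon\mathsf{Vect}_k\to\mathsf{Vect}_k$, not assumed additive, let $N(I,G)$ be the space of natural transformations $V^{\otimes I}\to GV$.

Let $L$ be left adjoint to $U$. For any $H\colon\mathcal A\to\mathsf{Vect}_k$, natural transformations $U^{\otimes I}\Rightarrow H$ correspond bijectively to elements of $N(I,HL)$. In one direction we evaluate at $LV$ and precompose with the unit. In the other we evaluate at $UX$ and postcompose with $H$ of the counit. This bijection respects tensor products. So the lemma is the case $G_1=\dots=G_n=UL$ of the following claim.

*For all functors $G_1,\dots,G_n$ the canonical map*
$$\bigoplus_{\varphi\colon I\to[n]}\ \bigotimes_{c=1}^nN(\varphi^{-1}c,G_c)\longrightarrow N(I,G_1\otimes\dots\otimes G_n)$$
*is bijective.*

Let $F$ be a functor on $\mathsf{Vect}_k^I$, and regard vectors $v_i\in V_i$ as maps $k\to V_i$. Call $t\in F(k,\dots,k)$ *multilinear* if $F((v_i)_{i\in I})\,t$ is always linear in each $v_i$. Evaluating at the tensor product of the standard basis vectors of $k^I$ identifies $N(I,G)$ with the multilinear elements of the functor $(V_i)\mapsto G(\bigoplus_iV_i)$.

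The endomorphisms of $\bigoplus_iV_i$ that kill one summand induce commuting idempotents on $G(\bigoplus_iV_i)$. These give the natural decomposition into cross effects
$$G\Bigl(\bigoplus_iV_i\Bigr)=\bigoplus_{J\subseteq I}G^J,$$
where $G^J$ depends only on the $V_i$ with $i\in J$, and vanishes when one of those is zero. So $N(I,G_1\otimes\dots\otimes G_n)$ is the direct sum, over all subsets $J_1,\dots,J_n\subseteq I$, of the spaces of multilinear elements of
$$F=G_1^{J_1}\otimes\dots\otimes G_n^{J_n}.$$
Let $t$ be such an element. There are three cases.

Suppose that some $i$ lies in none of the $J_c$. Then $F$ does not depend on $V_i$, and taking $v_i=0$ shows that $t=0$.

Suppose that some $i$ lies in two of the $J_c$. We use the argument of Pirashvili's vanishing lemma [Pir88]. Varying only $V_i$, write $F=F'\otimes F''$, where both factors vanish at $V_i=0$ and hence on zero maps. Let $\iota_1,\iota_2\colon k\to k^2$ be the inclusions and $p_1,p_2$ the projections. Linearity gives
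$$F(\iota_1+\iota_2)t=F(\iota_1)t+F(\iota_2)t.$$
Applying $F'(p_1)\otimes F''(p_2)$ sends the left-hand side to $t$ and both terms on the right to $0$. So $t=0$.

Otherwise the $J_c$ are the fibres of a function $\varphi\colon I\to[n]$. Put $W_c=G_c^{J_c}(k,\dots,k)$. Let $K_c\subseteq W_c$ consist of the elements that are multilinear in the variables of $J_c$. By the first case, applied to $G_c$ and $J_c$, we have $K_c=N(J_c,G_c)$.

The space $K_c$ is the joint kernel of a family of linear maps, namely those that measure the failure of linearity in one variable. A tensor in $\bigotimes_cW_c$ is multilinear precisely if, for each $c$, it is killed by applying these maps to its $c$-th factor. Over a field, tensoring preserves joint kernels. So the multilinear elements form the space
$$\bigcap_c\,W_1\otimes\dots\otimes K_c\otimes\dots\otimes W_n=K_1\otimes\dots\otimes K_n.$$
The canonical map sends the summand indexed by $\varphi$ identically onto this space. This proves the claim. ∎
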